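# Clustering with an Arbitrary Cluster Norm: An $O(\log\log n)$-Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $k$-clustering in a general metric when each cluster pays a monotone symmetric norm of the distances from its points to its center, and the total payment is minimized. The two extreme cases are $k$-median and min-sum of radii. For an arbitrary norm the best published approximation ratio is $O(\log^2 n)$, and without the triangle inequality a ratio of $\Omega(\log n)$ is unavoidable. It has been open whether metric instances admit a sublogarithmic ratio.

We show that they do. We give a deterministic polynomial-time $O(\log\log n)$-approximation that works for every such norm and opens at most $k$ centers. It solves a linear program, consolidates the solution on well-separated centers, and assigns the points by a flow. We also prove that the integrality gap of this linear program is $\Omega(\log\log n)$, so the analysis is tight.

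## 1 Introduction

The objective of a clustering problem says what a good cluster is. In $k$-median a cluster pays the sum of the distances to its center, and in min-sum of radii it pays the largest of them. Herold, Kipouridis, and Spoerhase [10] proposed a common generalization, called $(f,\mathcal L_1)$-clustering. Each cluster pays an arbitrary monotone symmetric norm $f$ of its distance vector, and the payments are added.

Such costs arise when a center must be equipped for several kinds of demand at once. The range of a base station is set by its farthest client, its traffic by all clients, and its peak power by a few demanding ones. Sums and maxima of these quantities are again symmetric norms. They are hard to optimize because the cost of a client depends on the rest of its cluster. In particular, the nearest open center need not be the right one.

**Our contributions.** We give a deterministic $O(\log\log n)$-approximation for $(f,\mathcal L_1)$-clustering, for every monotone symmetric norm $f$ given by a value oracle (Theorem 3.2). This improves the ratio $O(\log^2 n)$ of [11] exponentially. We also show that our linear program (LP) has integrality gap $\Theta(\log\log n)$ (Theorem 4.1). We do not obtain a constant ratio, and the gap shows that this LP cannot give one.

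The plan resembles one in the work of Ahmadian, Epasto, Kumar, and Mahdian [2] on clustering without over-representation. Their constraint survives the merging of clusters. They can therefore move a fractional solution onto well-separated centers and then make the assignment integral with a flow. A sum of norms also behaves well under merging, so a similar plan is available here.

Two difficulties are new. The cost of a cluster is shared among $\Theta(\log n)$ distance scales, and paying for each scale separately loses a logarithmic factor. Also, the well-separated set may now have more than $k$ points. Our main ingredient removes the excess by buying many copies of a single cluster shape, which can absorb clients at many scales simultaneously. We show that for each shape only $O(\log\log n)$ multiplicities matter. A family of valid inequalities keeps every purchase affordable.

**Related work.** Constant ratios are classical for $k$-median [7] and min-sum of radii [8]. Herold et al. [10] obtained the ratio $13.5+\varepsilon$ when $f$ sums the $\ell$ largest distances, and $\tilde O(\sqrt n)$ for general $f$. They later improved the general bound to $O(\log^2 n)$ [11], which is the closest earlier result. Chakrabarty and Swamy [6] gave a constant ratio for the different problem in which one norm is applied to the distances of all clients. Deng, Li, and Rabani [9] studied a non-metric assignment problem with a norm on each machine, and showed that its approximability is $\Theta(\log n)$.

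Bosman and Olver [4] and Abbasi et al. [1] obtained doubly logarithmic ratios for inventory and facility location problems with submodular costs. Those problems do not bound the number of centers, and submodular costs do not capture symmetric norms [9]. From these works we borrow the idea of sampling for $O(\log\log n)$ rounds and serving the remainder crudely. We also use geometric rounding of sorted vectors as in [6], filtering [12], the nearest-neighbor forest of [7], and conditional expectations [13]. Our inequalities are in the spirit of knapsack-cover inequalities [5].

**Outline of the paper.** Section 2 defines the problem and describes clusters by a polynomial number of shapes. Section 3 gives the algorithm and its analysis. Section 4 proves the matching integrality gap, and Section 5 lists open questions.

## 2 Model and Preliminaries

An instance consists of a set $D$ of $n\ge2$ *clients*, a set $F$ of *facilities*, a metric $d$ on $D\cup F$, an integer $k\ge1$, and a norm $f$ on $\mathbb R^n$. Distinct points may be at distance zero. The norm is *symmetric*, meaning invariant under permutations of coordinates. It is also *monotone*, meaning that $f(v)\le f(w)$ for $0\le v\le w$. We access $f$ through a value oracle and scale it so that $f(1,0,\dots,0)=1$.

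For $i\in F$ and $T\subseteq D$, let $f(i,T)$ be the norm of the vector that equals $d(i,j)$ for $j\in T$ and is zero elsewhere. A solution is a set $O\subseteq F$ with $|O|\le k$ together with a map $\sigma:D\to O$. Its cost is
$$\sum_{i\in O} f\big(i,\sigma^{-1}(i)\big),$$
and $\mathrm{OPT}$ denotes the minimum cost. The case $\mathrm{OPT}=0$ is easy to recognize and solve, so we assume $\mathrm{OPT}>0$.

Let $\mathrm{top}_\ell(v)$ be the sum of the $\ell$ largest coordinates of $v$. Let $\mathbf 1_m$ be the vector whose first $\min(m,n)$ coordinates are $1$ and whose other coordinates are $0$. We use three standard facts, for nonnegative vectors $v,w$.

* **(N1)** $\max_j v_j\le f(v)\le\sum_j v_j$.
* **(N2)** $f(i,T\cup T')\le f(i,T)+f(i,T')$.
* **(N3)** If $\mathrm{top}_\ell(v)\le \mathrm{top}_\ell(w)$ for all $\ell$, then $f(v)\le f(w)$. This is dominance under weak majorization; see [3].

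By (N2), we may split the clients into batches and bound the cost of each batch separately, even when several batches go to the same facility.

**Levels.** Put $h=\lceil\log_2 n\rceil$ and $H=h+1$. Let $B>0$ be a guess of the optimum, and define $R_a=2^{-a}B$ for $a=0,\dots,h$. The *level* of a number $r\in[0,B]$ is
$$\mathrm{lev}(r)=\max\{a\le h: r\le R_a\}.$$
Thus longer distances have lower levels. Note that $r\le R_{\mathrm{lev}(r)}\le 2r+R_h$ and $nR_h\le B$.

**Profiles.** A *profile* is a sequence $u=(u_0\le u_1\le\dots\le u_h)$ with entries in $\{0,1,2,4,\dots,2^h\}$. It describes a cluster with at most $u_a$ clients of level $a$ or lower. There are $\binom{2H}{H}\le 16n^2$ profiles. The cost of a profile is
$$c(u)=f\Big(\sum_{a=0}^h R_a\mathbf 1_{u_a}\Big).$$
If all clients of $T$ are within distance $B$ of $i$, the *profile of $(i,T)$* takes $u_a$ to be the least allowed value that is at least $|\{j\in T:\mathrm{lev}(d(i,j))\le a\}|$.

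**Lemma 2.1.**

(a) *Let $u$ be a profile, $U\ge1$, and $T=T_0\cup\dots\cup T_h$. Suppose that $|T_a|\le Uu_a$ and that every client of $T_a$ is within distance $\beta R_a$ of $i$. Then $f(i,T)\le\beta U c(u)$.*

(b) *The profile $u$ of $(i,T)$ satisfies $c(u)\le 8f(i,T)+4|T|R_h$.*

*Proof.* (a) For $\ell\le n$, the $\ell$ largest distances sum to at most
$$\beta\sum_a R_a\min(\ell,Uu_a)\le\beta U\,\mathrm{top}_\ell\Big(\sum_aR_a\mathbf 1_{u_a}\Big).$$
Now apply (N3).

(b) Let $v_1\ge v_2\ge\dots$ list the rounded distances $R_{\mathrm{lev}(d(i,j))}$ for $j\in T$, padded with zeros. By (N1), $f(v)\le2f(i,T)+|T|R_h$.

Consider a nonzero coordinate $\ell$ of $\sum_aR_a\mathbf 1_{u_a}$, and let $a$ be the least level with $u_a\ge\ell$. This coordinate is at most $2R_a$. More than $\ell/2$ clients have level at most $a$, so $R_a\le v_{\lceil\ell/2\rceil}$. The vector is therefore at most $2(v_1,v_1,v_2,v_2,\dots)$, whose norm is at most $4f(v)$. ∎

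## 3 A general algorithm

We write an LP over pairs of a facility and a profile, and round it in two steps. The first step chooses the open facilities and the second assigns the clients.

### 3.1 An LP formulation

A *configuration* $q$ consists of a facility $i_q$ and a profile $u^q$. Its cost is $c_q=c(u^q)$. The variable $y_q$ indicates that $q$ is used, and $x_{qj}$ indicates that it serves client $j$. We fix $x_{qj}=0$ if $d(i_q,j)>B$. Otherwise we write $a(q,j)=\mathrm{lev}(d(i_q,j))$. The basic constraints are
$$\sum_q x_{qj}=1\qquad\forall j,\tag{1}$$
$$0\le x_{qj}\le y_q\le1\qquad\forall q,j,\tag{2}$$
$$\sum_{j:\,a(q,j)\le a}x_{qj}\le u^q_a\,y_q\qquad\forall q,a,\tag{3}$$
$$\sum_q y_q\le k,\tag{4}$$
$$\sum_q c_qy_q\le12B.\tag{5}$$

These constraints let the LP leave a dense spot unopened to a small extent, even when leaving it unopened entirely would cost far more than $B$. We add inequalities that forbid this.

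Let $s$ be a client, and let $\Delta>0$ be the distance from $s$ to some other client. The *core* of $(s,\Delta)$ is
$$K=\{j\in D:d(s,j)\le\Delta/4\}.$$
A configuration $q$ is *near* if $d(s,i_q)<\Delta/2$, and *remote* if $\Delta/2\le d(s,i_q)\le2B$.

For remote $q$, put $b=b(q,s)=\mathrm{lev}(d(s,i_q)/2)$. Every $j\in K$ satisfies $\frac12d(s,i_q)\le d(i_q,j)\le\frac32d(s,i_q)$. Hence
$$d(i_q,j)\le3R_b,\qquad \Delta\le4R_b,\qquad a(q,j)\le b\ \text{ whenever } d(i_q,j)\le B.\tag{6}$$
If $u^q_b>0$, the *need* of the core at $q$ is the least $U\in\{1,2,4,\dots,2^h\}$ with $|K|\le Uu_b^q$. It is the number of copies of $q$, rounded up to a power of two, that would hold the whole core. We call $q$ *affordable* if it is remote, its need $U$ is defined, and $Uc_q\le48B$. For every pair $(s,\Delta)$ we require
$$\sum_{q\text{ affordable}}\ \sum_{j\in K}x_{qj}\ \ge\ \frac{|K|}2\Big(1-\sum_{q\text{ near}}y_q\Big).\tag{7}$$

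Let $\mathcal P(B)$ be the polytope given by (1)–(5) and (7). It has polynomially many variables and constraints.

**Lemma 3.1.** *If $B\ge\mathrm{OPT}$, then $\mathcal P(B)$ is nonempty.*

*Proof.* Take an optimal solution. By (N1), all its assignment distances are at most $B$. Represent each cluster by its facility and its profile, and set the corresponding variables to $1$. Constraints (1)–(4) are immediate. By Lemma 2.1(b), the total cost is at most $8B+4nR_h\le12B$, which gives (5).

Fix $(s,\Delta)$. If a near configuration is used, the right side of (7) is at most zero. Otherwise, consider a used configuration $q$ that serves $n_q>0$ clients of $K$. It is remote, because $d(s,i_q)\le 2d(i_q,j)\le 2B$ for any such client $j$.

By (3) and (6), $n_q\le\min(|K|,u^q_{b(q,s)})$. So its need $U_q$ is defined and is at most $2|K|/n_q$. Consequently
$$\sum_q n_qU_qc_q\le2|K|\cdot12B.$$
The configurations with $U_qc_q>48B$ therefore serve at most half of $K$, which proves (7). ∎

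### 3.2 Outline

Let $\delta$ be the largest assignment distance in an optimal solution. By (N1), $\delta\le\mathrm{OPT}\le n\delta$. One of the numbers $2^td(i,j)$ with $0\le t\le h$ thus lies in $[\mathrm{OPT},2\,\mathrm{OPT})$. We take the least positive number $B$ of this form for which $\mathcal P(B)$ is nonempty. Then $B<2\,\mathrm{OPT}$ by Lemma 3.1.

**Theorem 3.2.** *From any point of $\mathcal P(B)$ one can compute, in deterministic polynomial time, a solution with at most $k$ facilities and cost $O(B\log H)$. Hence $(f,\mathcal L_1)$-clustering has a deterministic polynomial-time $O(\log\log n)$-approximation for every monotone symmetric norm $f$.*

Fix $(x,y)\in\mathcal P(B)$. In the first step we pick a well-separated set of clients, called anchors. If there are more than $k$, we retire some of them and pay directly for their cores. We then open a set $O$ with one facility for each remaining anchor. In the second step we buy configurations for the other clients and assign those clients by a flow.

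In both steps, a purchased configuration $q$ is moved to the facility $o(q)\in O$ closest to $i_q$. For every client $j$,
$$d(j,o(q))\le d(j,i_q)+d(i_q,O)\le2d(j,i_q)+d(j,O).\tag{8}$$

### 3.3 Finding facilities to open

For a client $j$, let $a_j$ be the largest level $a$ with $\sum_{q:\,a(q,j)\ge a}x_{qj}\ge3/4$, and put $\rho_j=R_{a_j}$. By (2) and the maximality of $a_j$,
$$\sum_{q:\,d(i_q,j)\le\rho_j}y_q\ge\frac34,\qquad\sum_{q:\,a(q,j)\le a_j}x_{qj}>\frac14.\tag{9}$$
In particular, some facility lies within distance $\rho_j$ of $j$.

Scan the clients in nondecreasing order of $\rho_j$. Add $j$ to the set $S$ of *anchors* if it is farther than $2\rho_j$ from all earlier anchors. Then:

* distinct anchors $s,s'$ satisfy $d(s,s')>2\max(\rho_s,\rho_{s'})$;
* every client $j$ has an anchor $s$ with $d(j,s)\le2\rho_j$ and $\rho_s\le\rho_j$.

If $|S|\le k$, no anchor is retired. Suppose instead that $Z=|S|-k\ge1$. For $s\in S$, let $N(s)$ be the nearest other anchor, with ties broken by a fixed order on unordered pairs. Put $\Delta_s=d(s,N(s))$. From now on, the words core, near, remote, need, and affordable refer to the pair $(s,\Delta_s)$, and $K_s$ denotes its core.

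The open balls of radius $\Delta_s/2$ around the anchors are disjoint. So the cores are disjoint, and no configuration is near two anchors. Define
$$z_s=\max\Big(0,\ 1-\sum_{q\text{ near }s}y_q\Big).$$
Since $\rho_s<\Delta_s/2$, (9) gives $z_s\le1/4$. Constraint (4) gives $\sum_sz_s\ge Z$.

The edges $\{s,N(s)\}$ belong to a minimum spanning tree of $S$, so they form a bipartite graph. Let $S'$ be a side with $\sum_{s\in S'}z_s\ge Z/2$. We retire only anchors of $S'$. Thus $N(s)$ stays whenever $s$ is retired.

**Moves.** A *move* is a triple $(q,U,W')$, where $q$ is a configuration, $U\in\{1,2,4,\dots,2^h\}$, and $W'$ is a nonempty set of anchors for which $q$ is remote. We require that $Uc_q\le48B$ and that
$$\sum_{s\in W':\ b(q,s)=a}|K_s|\le Uu^q_a\qquad\text{for every level }a.$$
The move buys $U$ copies of $q$ and retires $W'$. Its *price* is $Uc_q$.

Given $q$, $U$, and a set $W$ of anchors, a largest feasible $W'\subseteq W$ is found by taking the smallest cores first at each level. So a move with the least price per retired anchor can be found in polynomial time. The next lemma is the heart of the analysis. Put $L=\lceil\log_2H\rceil$.

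**Lemma 3.3.** *If $W\subseteq S$ and $\sum_{s\in W}z_s\ge Z/4$, then some move with $W'\subseteq W$ has price at most $192(L+2)B/Z$ per retired anchor.*

*Proof.* Let $\gamma(q,U)$ be the largest $|W'|$ over moves $(q,U,W')$ with $W'\subseteq W$, or zero if there is no such move. Let $\theta$ be the largest ratio $|W'|/(Uc_q)$ over all these moves, or zero if there are none. Then $\gamma(q,U)\le\theta Uc_q$ for all $q$ and $U$.

For $s\in W$ and $q$ with $y_q>0$, define
$$w_{qs}=\frac{1}{y_q|K_s|}\sum_{j\in K_s}x_{qj}$$
if $q$ is affordable for $s$, and $w_{qs}=0$ otherwise. By (2), $w_{qs}\le1$. By (7),
$$\sum_qy_q\sum_{s\in W}w_{qs}\ge\frac12\sum_{s\in W}z_s\ge\frac Z8.\tag{10}$$
We will show that every $q$ satisfies
$$\sum_{s\in W}w_{qs}\le2(L+2)\,\theta c_q.\tag{11}$$
Together with (5) and (10), this gives $Z/8\le24(L+2)\theta B$, which is the lemma.

Fix $q$ and write $u=u^q$. Let $W_{a,U}$ be the set of anchors $s\in W$ with $w_{qs}>0$, $b(q,s)=a$, and need $U$. Put
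$$g_{a,U}=\sum_{s\in W_{a,U}}w_{qs},\qquad G_U=\sum_ag_{a,U}.$$
The cores are disjoint, so (3) and (6) give
$$\sum_{s\in W_{a,U}}|K_s|\,w_{qs}\le u_a.\tag{12}$$

We claim that if $W_{a,U}$ is nonempty, then at least $\max(1,\frac U2g_{a,U})$ of its cores fit together in capacity $Uu_a$. Any single one fits, by the definition of need. For the second bound there are two cases.

* If $U\ge2$, each of these cores has more than $Uu_a/2$ clients. Then (12) gives $g_{a,U}<2/U$, and one core suffices.
* If $U=1$, take the smallest cores while they fit, and let $t\ge1$ be their number. By (12), the values $w_{qs}$ form a feasible fractional knapsack solution with unit profits. Hence $g_{a,1}\le t+1\le2t$.

If $G_U>0$, then $Uc_q\le48B$ by affordability. The choices at the different levels then combine into one move, so $\gamma(q,U)\ge\max(1,\frac U2G_U)$. Therefore
$$G_U\le2\theta c_q\quad\text{and}\quad\frac1U\le\theta c_q\qquad\text{whenever }G_U>0.$$
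The first case above also shows that $G_U\le2H/U$ for $U\ge2$.

If all $G_U$ vanish, (11) is trivial. Otherwise let $U_0$ be the least $U$ with $G_U>0$. The values $U=U_0,2U_0,\dots,2^LU_0$ contribute at most $2(L+1)\theta c_q$ to $\sum_UG_U$. All larger values together contribute at most
$$\sum_{t>L}\frac{2H}{2^tU_0}\le\frac2{U_0}\le2\theta c_q.$$
This proves (11). ∎

**Retiring anchors.** Start with $X=\emptyset$. While $|X|<Z$, make a move with $W'\subseteq S'\setminus X$ of least price per retired anchor, and add $W'$ to $X$. At the start of each iteration,
$$\sum_{s\in S'\setminus X}z_s\ge \frac Z2-\frac{|X|}4\ge \frac Z4,$$
so Lemma 3.3 applies.

Finally, let $O$ contain the facility closest to each anchor of $S\setminus X$, and put $D_0=\bigcup_{s\in X}K_s$. When $|S|\le k$ we simply have $X=D_0=\emptyset$.

**Lemma 3.4.** *We have $|O|\le k$. The clients of $D_0$ can be assigned to $O$ at cost $O(B\log H)$. Every client $j\notin D_0$ satisfies $d(j,O)\le14\rho_j$.*

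*Proof.* Clearly $|O|\le|S|-|X|\le k$. An anchor $s\notin X$ has $d(s,O)\le\rho_s$. If $s\in X$, then $N(s)\notin X$ and $\rho_{N(s)}<\Delta_s/2$, so $d(s,O)\le\frac32\Delta_s$.

The moves before the last one retire fewer than $Z$ anchors in total. By Lemma 3.3, their prices sum to at most $192(L+2)B$. The last move has price at most $48B$.

For each move $(q,U,W')$, assign the cores of $W'$ to $o(q)$. Let $s\in W'$, $j\in K_s$, and $b=b(q,s)$. By (6), $d(j,O)\le\frac74\Delta_s\le7R_b$ and $d(j,i_q)\le3R_b$. So (8) gives $d(j,o(q))\le13R_b$. By Lemma 2.1(a), these clients cost at most $13$ times the price of the move. Summing over the moves proves the second claim.

Now let $j\notin D_0$, and take an anchor $s$ with $d(j,s)\le2\rho_j$ and $\rho_s\le\rho_j$. If $s\notin X$, then $d(j,O)\le3\rho_j$. If $s\in X$, then $j\notin K_s$, so $\Delta_s<4d(j,s)\le8\rho_j$. Hence $d(j,O)\le2\rho_j+12\rho_j$. ∎

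### 3.4 Assigning clients to facilities

It remains to serve $D\setminus D_0$. We first divide these clients into groups, each of which could be served on its own at a moderate price.

**Groups.** A *type* is a pair $(a,m)$ of a level $a$ and a value $m\in\{1,2,4,\dots,2^h\}$. There are $H^2$ types. The *share* of client $j$ on type $(a,m)$ is the sum of $x_{qj}$ over all $q$ with $a(q,j)=a$ and $u^q_a=m$. By (3), configurations with $u_{a(q,j)}^q=0$ have $x_{qj}=0$, so the shares of $j$ sum to $1$.

Call a type *heavy* for $j$ if $a\le a_j$ and the share of $j$ on it is at least $\eta=1/(8H^2)$. By (9), the heavy types carry a total share of more than $1/8$. Give $j$ a heavy type $(a,m)$ with $a$ as large as possible. Using Lemma 3.4, we have
$$\sum_{q:\,a(q,j)\le a}x_{qj}\ge\frac18\qquad\text{and}\qquad d(j,O)\le14R_a.\tag{13}$$

Among the clients of type $(a,m)$, choose a maximal set of *leaders* at pairwise distance more than $2R_a$. Attach every client of this type to a leader within distance $2R_a$. A leader and its attached clients form a *group* $\Gamma$ of level $a$. Put
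$$\pi_\Gamma=f\big(R_a\mathbf 1_{|\Gamma|}\big).$$
By (13), sending all of $\Gamma$ to the open facility closest to its leader costs at most $16\pi_\Gamma$.

**Lemma 3.5.** $\sum_\Gamma\pi_\Gamma\le192H^3B$.

*Proof.* Fix a type $(a,m)$. Let $\mathcal Q$ be the set of configurations with $u_a^q=m$, and let $Y=\sum_{q\in\mathcal Q}y_q$.

By (2), each leader of this type has $y$-mass at least $\eta$ on configurations of $\mathcal Q$ within distance $R_a$. These sets of configurations are disjoint, so the type has at most $Y/\eta$ groups. By (3), it has at most $mY/\eta$ clients.

We have $\pi_\Gamma\le(1+|\Gamma|/m)f(R_a\mathbf 1_m)$, and $f(R_a\mathbf 1_m)\le c_q$ for every $q\in\mathcal Q$. The groups of this type thus contribute at most $\frac2\eta\sum_{q\in\mathcal Q}c_qy_q$.

Each configuration belongs to $\mathcal Q$ for at most $H$ types. By (5), the total is at most $\frac2\eta H\cdot12B=192H^3B$. ∎

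**Buying configurations.** Discard the configurations with $y_q=0$. For a group $\Gamma$ of level $a$, a configuration $q$, and a level $b\le a$, define
$$\xi_{\Gamma qb}=\frac1{|\Gamma|\,y_q}\sum_{j\in\Gamma:\ a(q,j)=b}x_{qj}.$$
Put $\xi_{\Gamma qb}=0$ for $b>a$, and let $p_{\Gamma q}=\sum_b\xi_{\Gamma qb}$. From (2), (13), and (3), respectively,
$$p_{\Gamma q}\le1,\qquad\sum_qy_qp_{\Gamma q}\ge\frac18,\qquad\sum_\Gamma|\Gamma|\,\xi_{\Gamma qb}\le u^q_b.\tag{14}$$

Suppose we buy $M_q\in\mathbb Z_{\ge0}$ copies of each configuration $q$. Call $\Gamma$ *covered* if $C_\Gamma=\sum_qM_qp_{\Gamma q}$ is at least $1$. Define
$$\Phi(M)=24\sum_qM_qc_q+32\sum_\Gamma\pi_\Gamma\prod_q\Big(1-\frac{p_{\Gamma q}}2\Big)^{M_q}.$$

**Lemma 3.6.** *Given $M$, one can assign $D\setminus D_0$ to $O$ at cost at most $\Phi(M)$.*

*Proof.* If $\Gamma$ is not covered, the product in its term is at least $1-C_\Gamma/2>1/2$. The term then pays the cost $16\pi_\Gamma$ of serving $\Gamma$ on its own.

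For the covered groups, build the following flow network.

* The source has an arc of capacity $|\Gamma|$ to each covered group $\Gamma$.
* There is an uncapacitated arc from $\Gamma$ to a node $(q,b)$ whenever $\xi_{\Gamma qb}>0$.
* Each node $(q,b)$ has an arc of capacity $M_qu^q_b$ to the sink.

Send $|\Gamma|M_q\xi_{\Gamma qb}/C_\Gamma$ units from $\Gamma$ to $(q,b)$. This saturates the source arcs, and by (14) it respects the sink arcs. All capacities are integers, so an integral flow also saturates the source arcs. It maps the clients of covered groups to nodes $(q,b)$. We assign a client mapped to $(q,b)$ to the facility $o(q)$.

Suppose $\xi_{\Gamma qb}>0$ and $\Gamma$ has level $a$. Then $R_a\le R_b$, some client of $\Gamma$ is within distance $R_b$ of $i_q$, and $\Gamma$ has diameter at most $4R_a$. So every $j\in\Gamma$ has $d(j,i_q)\le5R_b$. By (8) and (13), $d(j,o(q))\le24R_b$.

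By Lemma 2.1(a), the clients mapped to the nodes of $q$ cost at most $24M_qc_q$. Summing with (N2) finishes the proof. ∎

**Lemma 3.7.** *One can find $M$ with $\Phi(M)=O(B\log H)$ in deterministic polynomial time.*

*Proof.* Let $\lambda=\lceil48\ln H\rceil$. For each $q$, toss $\lambda$ independent coins with success probability $y_q$, and let $M_q$ count the successes. By (14), every group satisfies
$$\mathbb E\prod_q\Big(1-\frac{p_{\Gamma q}}2\Big)^{M_q}=\prod_q\Big(1-\frac{y_qp_{\Gamma q}}2\Big)^{\lambda}\le e^{-\lambda/16}\le H^{-3}.$$
Constraint (5) and Lemma 3.5 now give
$$\mathbb E\,\Phi(M)\le288\lambda B+6144B.$$

The function $\Phi$ is a sum of polynomially many products whose factors depend on distinct coins. Its conditional expectations can therefore be computed exactly. We fix the coins one at a time without increasing the expectation. ∎

The whole procedure is summarized below.

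> **Algorithm 1.** Norm-$k$-clustering$(D,F,d,k,f)$.
> 1. Find the least candidate $B$ with $\mathcal P(B)\ne\emptyset$, and a point $(x,y)\in\mathcal P(B)$.
> 2. Compute the radii $\rho_j$ and the anchors $S$.
> 3. While more than $k$ anchors remain, make a move within $S'$ of least price per retired anchor.
> 4. Open the facility closest to each remaining anchor, and assign the retired cores (Lemma 3.4).
> 5. Group the other clients and compute $M$ (Lemma 3.7).
> 6. Assign the covered groups by a flow and the remaining groups directly (Lemma 3.6).

*Proof of Theorem 3.2.* By Lemma 3.4, at most $k$ facilities are open and $D_0$ is served at cost $O(B\log H)$. By Lemmas 3.6 and 3.7, the same bound holds for $D\setminus D_0$. The two costs add by (N2). Every step takes polynomial time. Since $B<2\,\mathrm{OPT}$ and $H=\lceil\log_2n\rceil+1$, the ratio is $O(\log\log n)$. ∎

## 4 Integrality gap

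We now show that the loss in Lemma 3.3 is real. In the instance below, one configuration serves cores with $\Theta(\log\log n)$ different needs, and the LP profits from all of them at once.

**Construction of the instance.** Fix an integer $A\ge1$, and put $Q=2^A$ and $m=2Q-1$. For $t=1,\dots,m$ let
$$U_t=2^{\lfloor\log_2t\rfloor},\qquad \ell_t=Q^{-t-1},\qquad n_t=U_tQ^{2t}.$$
Then $t/2<U_t\le Q$ and $\sum_t1/U_t=A+1$.

A *gadget* is a star with a hub and $m$ tips. Tip $t$ is at distance $\ell_t$ from the hub and holds $n_t$ clients. The hub and every tip hold one facility each. Take $Q$ gadgets with hubs at mutual distance $Q^2$, and use the shortest-path metric. Set $k=Q(m-A)$ and
$$f(v)=\max_{1\le t\le m}Q^{1-t}\,\mathrm{top}_{n_t}(|v|).$$
This is a monotone symmetric norm with $f(1,0,\dots,0)=1$. Since $n\le Q^{2m+3}$, we have $A=\Omega(\log\log n)$.

**Theorem 4.1.** *There are instances with arbitrarily large $n$, and values $B$, for which $\mathcal P(B)$ is nonempty and $\mathrm{OPT}=\Omega(B\log\log n)$.*

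We take $B=3Q$. The theorem then follows from the next two lemmas.

**Lemma 4.2.** $\mathrm{OPT}\ge QA/2$.

*Proof.* Assigning a client outside its own gadget costs at least $Q^2\ge QA$, so assume that this does not happen. At least $Qm-k=QA$ tip facilities are closed.

A gadget with $p\ge1$ closed tips has a closed tip $t\ge p$. All $n_t$ clients of that tip travel at least $\ell_t$. By the triangle inequality for $f$, the clusters of the gadget cost at least
$$f(\ell_t\mathbf 1_{n_t})\ge Q^{1-t}n_t\ell_t=U_t>p/2.$$
Now sum over the gadgets. ∎

**Lemma 4.3.** *$\mathcal P(3Q)$ is nonempty.*

*Proof.* In each gadget, let $T$ contain $Q^{2t}$ clients from every tip $t$. For every $t$, the $n_t$ largest distances from $T$ to the hub sum to at most
$$\sum_{r\le t}Q^{2r}\ell_r+n_t\,Q^{-t-2}\le3Q^{t-1}.$$
Hence $f(\text{hub},T)\le3$. We use the following configurations.

* The hub, with the profile of $(\text{hub},T)$, has $y=1$. It serves each client of tip $t$ to the extent $1/U_t$.
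* Tip $t$, with the profile of its own $n_t$ clients, has $y=1-1/U_t$. It serves each of them to that extent.

Constraints (1)–(3) hold by construction. Each gadget uses $y$-mass $1+m-(A+1)=m-A$, which gives (4). By Lemma 2.1(b), the total cost is at most $24Q+4nR_h\le12B$, which gives (5). The same lemma shows that a hub configuration costs at most $24+4(n/Q)R_h\le36$.

For (7), let $s$ be a client at tip $t$. If $\Delta>2\ell_t$, the hub configuration is near, and the right side is at most zero.

If $\Delta\le2\ell_t$, the core consists of the clients at tip $t$. The near configurations have mass at least $1-1/U_t$, so the right side is at most $n_t/(2U_t)$. The hub configuration is remote and has need at most $U_t\le Q$. It is affordable because $36Q\le48B$, and it contributes $n_t/U_t$ to the left side. ∎

## 5 Conclusions

Minimizing the sum of an arbitrary symmetric norm over $k$ clusters admits an $O(\log\log n)$-approximation in every metric, and this matches the integrality gap of our relaxation. Whether a constant ratio is possible remains open. By Theorem 4.1, it would need a stronger lower bound on the optimum than $\mathcal P(B)$ provides. Another question is whether a doubly logarithmic ratio holds when the cluster costs are combined by a norm other than the sum. Our rounding places many configurations at one facility, which the sum tolerates and a maximum does not.
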